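# A determinant formula for gravitational MHV amplitudes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hodges' determinant is shown to give tree amplitudes of Einstein gravity in every dimension $D\ge4$, with the square brackets freed from the Schouten identity. For generic momenta in $D\ge 2n-4$, each of the $(n-3)!$ solutions of the scattering equations supplies such an $n$-graviton amplitude. In any fixed dimension, evaluating it takes $\Theta(n\log n)$ non-scalar operations, and this order is optimal.

## 1 Introduction

Hodges (2012) expressed the four-dimensional tree-level MHV amplitude of $n$ gravitons as one determinant. His formula has been extended to all helicities (Cachazo and Skinner 2013) and to all dimensions (Cachazo, He and Yuan 2014b). These extensions replace the determinant by a sum over the solutions of algebraic equations, of which there are $(n-3)!$ in general dimension.

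Here we show that the single determinant survives in higher dimensions. The angle brackets remain two-dimensional, but the square brackets may come from a symplectic space of any dimension $2r\le D/2$. The result is an amplitude of ordinary Einstein gravity. In it, $n-2$ gravitons have polarizations generalizing positive helicity, and the other two polarizations are unrestricted. Hodges' formula is the case $r=1$, where the kinematic invariants have $3n-10$ free parameters. For $D\ge2n-4$ the new formula covers all $n(n-3)/2$. We also determine its cost, with a lower bound that applies to the original four-dimensional amplitude.

The underlying geometry is hyperkähler. Adamo, Mason and Sharma (2021) constructed twistor sigma models for it in dimension $4r$, and specialized to $r=1$ to derive Hodges' formula. Adamo and Surubaru (2025) studied its chiral algebras and collinear limits in higher dimensions. Monteiro and O'Connell (2014) attached a self-dual-type vertex to each solution of the scattering equations, and that vertex is our square bracket. In four dimensions, Du, Teng and Wu (2016a,b) showed how the sum over solutions reduces to Hodges' term, and used matrix ranks to sort the solutions. To our knowledge, the amplitude for $r>1$, its realization for generic momenta, and the lower bound are new.

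## 2 The bracket and soft factor definitions

Let $\mathbb S=\mathbb C^2$ and $W=\mathbb C^{2r}$ carry non-degenerate skew forms $\langle\,,\rangle$ and $[\,,]$. Then
$$(\lambda\otimes\kappa)\cdot(\mu\otimes\eta)=\langle\lambda\mu\rangle[\kappa\eta]\tag{1}$$
is a non-degenerate symmetric form. For $D\ge4r$ we may therefore identify $\mathbb S\otimes W$ isometrically with a subspace of complexified Minkowski space $\mathbb C^D$. Any such identification is allowed.

Take $n\ge4$ null momenta $k_i=\lambda_i\otimes\kappa_i$ with sum zero, so that $k_i\cdot k_j=\langle ij\rangle[ij]$. Whenever we speak of an amplitude, we assume that no propagator is singular: $(\sum_{i\in I}k_i)^2\ne0$ for $2\le|I|\le n-2$.

For a reference spinor $\xi$, define
$$e_i=\frac{\xi\otimes\kappa_i}{\langle\xi i\rangle}.\tag{2}$$
Changing $\xi$ adds a multiple of $k_i$. We call a graviton *positive* if its polarization tensor is $e_ie_i$. For $r=1$ this means positive helicity.

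Following Hodges, let $\Phi$ be the symmetric matrix with entries
$$\phi_{ij}=\frac{[ij]}{\langle ij\rangle}\quad(i\ne j),\qquad \phi_{ii}=-\sum_{j\ne i}\frac{[ij]\langle j\xi\rangle^2}{\langle ij\rangle\langle i\xi\rangle^2}.\tag{3}$$
The diagonal entry is minus the $D$-dimensional soft factor $\sum_{j\ne i}(e_i\cdot k_j)^2/k_i\cdot k_j$.

Choose a spinor $o$ with $\langle\xi o\rangle=1$, and rescale $\lambda_i$ and $\kappa_i$ oppositely so that $\lambda_i=o+z_i\xi$. Then $e_i=\xi\otimes\kappa_i$, and with $z_{ij}=z_i-z_j$,
$$\langle ij\rangle=z_{ij},\qquad e_i\cdot e_j=0,\qquad e_i\cdot k_j=[ij],\qquad\sum_j\kappa_j=\sum_jz_j\kappa_j=0.\tag{4}$$
Thus $\kappa_3,\dots,\kappa_n$ and the distinct $z_i$ are free coordinates. For a polynomial $f$ of degree at most two, $(f(z_j)-f(z_i))/z_{ij}$ has degree at most one in $z_j$. Hence (4) gives
$$\sum_j\phi_{ij}f(z_j)=0.\tag{5}$$

Let $|\Phi|^{123}_{123}$ be the minor with rows and columns $1,2,3$ deleted, and put
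$$\bar M_n=\frac{|\Phi|^{123}_{123}}{(\langle12\rangle\langle23\rangle\langle31\rangle)^2}.\tag{6}$$
We omit Hodges' conventional factor $(-1)^{n+1}$. His proof that the deleted rows and columns may be chosen freely uses only (5), so it holds for every $r$.

These definitions accommodate general kinematic invariants. Let $s_{ij}$ be symmetric, with zero diagonal and zero row sums. The *scattering equations* for distinct points $\sigma_i$ are
$$R_i(\sigma)=\sum_{j\ne i}\frac{s_{ij}}{\sigma_{ij}}=0.\tag{7}$$
Given a solution $\sigma=z$, form the skew matrix of Monteiro and O'Connell,
$$X_{ij}=s_{ij}/z_{ij},\qquad X_{ii}=0.\tag{8}$$
It annihilates $(1,\dots,1)$ by (7). It also annihilates $(z_1,\dots,z_n)$, since $\sum_jX_{ij}z_j=z_iR_i(z)-\sum_js_{ij}$.

Let $W=\mathbb C^n/\ker X$, with the form induced by $X$, and let $\kappa_i$ be the image of the $i$th basis vector. Then (4) holds, $k_i\cdot k_j=s_{ij}$, and $2r=\operatorname{rank}X\le n-2$.

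## 3 The formula in $D$ dimensions

The main result is as follows. *Let gravitons $3,\dots,n$ be positive. Let gravitons $1$ and $2$ have arbitrary symmetric, traceless, transverse polarization tensors $h_1,h_2$ in $\mathbb C^D$. Then for every $r\ge1$ and $D\ge4r$, the tree amplitude of Einstein gravity is*
$$M_n=\langle12\rangle^8\;h_1(e_1,e_1)\,h_2(e_2,e_2)\;\bar M_n.\tag{9}$$
The momentum delta function and a conventional factor depending only on $n$ and the coupling are omitted. Both sides scale alike under the rescaling used in (4), so we work in that frame.

The proof starts from the formula of Cachazo, He and Yuan (2014b), which we now state. For generic $s_{ij}=k_i\cdot k_j$, equations (7) have $(n-3)!$ solutions modulo Möbius transformations. At each of them
$$J(\sigma)=\frac{\det(\partial R_i/\partial\sigma_j)_{i,j\ge4}}{(\sigma_{12}\sigma_{23}\sigma_{31})^2}$$
is non-zero. For null transverse vectors $\epsilon_i$, form the skew $2n\times2n$ matrix
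$$\Psi=\begin{pmatrix}A&-C^T\\C&B\end{pmatrix},\qquad A_{ij}=\frac{k_i\cdot k_j}{\sigma_{ij}},\quad B_{ij}=\frac{\epsilon_i\cdot\epsilon_j}{\sigma_{ij}},\quad C_{ij}=\frac{\epsilon_i\cdot k_j}{\sigma_{ij}}\quad(i\ne j),\tag{10}$$
with $A_{ii}=B_{ii}=0$ and $C_{ii}=-\sum_{j\ne i}C_{ij}$. Let $P(\sigma)$ be the Pfaffian of $\Psi$ with its first two rows and columns deleted, divided by $\sigma_{12}$. The graviton amplitude for polarizations $\epsilon_i\epsilon_i$, and the colour-ordered gluon amplitude, are
$$M_n=\sum_\sigma\frac{P(\sigma)^2}{J(\sigma)},\qquad A_n(12\dots n)=\sum_\sigma\frac{P(\sigma)}{J(\sigma)\,\sigma_{12}\sigma_{23}\cdots\sigma_{n1}}.\tag{11}$$
The gluon formula was proved by Dolan and Goddard (2014). The graviton formula follows from it by the KLT relations and KLT orthogonality (Cachazo, He and Yuan 2014a).

**Reduction to generic invariants.** Squares of null transverse vectors span the traceless transverse tensors. So we may take $h_a=\epsilon_a\epsilon_a$ for $a=1,2$, and we write $\nu_a=\epsilon_a\cdot e_a$.

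Neither side of (9) changes if we add dimensions in which no momentum or polarization has a component. We may therefore enlarge $W$, and $\mathbb C^D$ with it, until $2r\ge n-2$. By (8), some configurations then have generic invariants. These form a non-empty Zariski-open set in the free coordinates, so they are dense.

Both sides of (9) are continuous away from the propagator poles. As $k_a$ varies, $\epsilon_a$ can be carried along by complex Lorentz transformations. It therefore suffices to prove (9) for generic invariants, where (11) applies.

**The distinguished solution.** By (4), $R_i(z)=\sum_j[ij]=0$, so $\sigma=z$ solves (7). There $\partial R_i/\partial\sigma_j=\phi_{ij}$, including on the diagonal. Hence $J(z)=\bar M_n$.

**No other solution contributes.** Let $\sigma$ be any solution, and define the symmetric matrix $H$ by
$$H_{ij}=\frac{[ij]}{\sigma_{ij}}\quad(i\ne j),\qquad H_{ii}=-\sum_{j\ne i}H_{ij}.$$
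It acts by $(Hf)_i=\sum_{j\ne i}[ij](f_j-f_i)/\sigma_{ij}$. We claim that it annihilates the four vectors
$$f_j=1,\qquad \sigma_j,\qquad z_j,\qquad\sigma_jz_j.\tag{12}$$
The first is immediate. The second gives $-\sum_j[ij]=0$, and the third gives $-R_i(\sigma)=0$. For the fourth, write $f_j-f_i=-\sigma_iz_{ij}-\sigma_{ij}z_j$. The result is $-\sigma_iR_i(\sigma)-\sum_j[ij]z_j=0$.

Suppose these vectors satisfy a non-trivial relation $\alpha+\beta\sigma_j+\gamma z_j+\delta\sigma_jz_j=0$ for all $j$. If $\alpha\delta=\beta\gamma$, the left side factors into an affine function of $\sigma_j$ times an affine function of $z_j$. It could then vanish for at most two $j$, because the $\sigma_j$ are distinct and so are the $z_j$. Hence $\alpha\delta\ne\beta\gamma$, and $\sigma$ is a Möbius image of $z$. So at every other solution, $\dim\ker H\ge4$.

Let $\Psi_0$ be the matrix (10) with $\epsilon_i=e_i$ for *all* $i$, and let $Z=\operatorname{diag}(z_i)$. By (4), its blocks are $A=ZH-HZ$, $B=0$ and $C=H$. Thus
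$$\Psi_0\begin{pmatrix}v\\w\end{pmatrix}=\begin{pmatrix}ZHv-H(Zv+w)\\Hv\end{pmatrix}.$$
This vanishes exactly when $v$ and $Zv+w$ both lie in $\ker H$. At every other solution, therefore, $\operatorname{rank}\Psi_0\le2n-8$.

The actual matrix $\Psi$ differs from $\Psi_0$ only in rows and columns $n+1$ and $n+2$. Its rank is thus at most $2n-4$. All its minors of order $2n-2$ vanish, and so $P(\sigma)=0$.

**The remaining term.** Set $\sigma=z$, and regard $\Psi$ as a skew form $\Omega$ with basis $K_1,\dots,K_n,E_1,\dots,E_n$. We need its Pfaffian with $K_1,K_2$ omitted. For $j\ge3$, replace $K_j$ by $K'_j=K_j-z_jE_j$, which leaves the Pfaffian unchanged. For $i,j\ge3$ and $a=1,2$ we find
$$\Omega(K'_i,K'_j)=\Omega(E_i,E_j)=0,\qquad\Omega(E_i,K'_j)=\phi_{ij},$$
$$\Omega(E_a,K'_j)=\frac{\epsilon_a\cdot(o\otimes\kappa_j)}{z_{aj}},\qquad\Omega(E_a,E_j)=\frac{\epsilon_a\cdot(\xi\otimes\kappa_j)}{z_{aj}}.$$

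Now put $q_j=z_{j1}z_{j2}$, and replace $K'_3$ and $E_3$ by
$$K_*=\sum_{j\ge3}q_jK'_j,\qquad E_*=\sum_{j\ge3}q_jE_j.$$
This multiplies the Pfaffian by $q_3^2$. Since $q_1=q_2=0$, relation (5) shows that $K_*$ and $E_*$ pair only with $E_1$ and $E_2$. Up to a sign depending only on $n$, the new Pfaffian is therefore $|\Phi|^{123}_{123}$ times the determinant of these four pairings.

Momentum conservation gives
$$\sum_{j\ge3}\frac{q_j\kappa_j}{z_{1j}}=z_{12}\kappa_1,\qquad\sum_{j\ge3}\frac{q_j\kappa_j}{z_{2j}}=-z_{12}\kappa_2,$$
and transversality gives $\epsilon_a\cdot(o\otimes\kappa_a)=-z_a\nu_a$. The determinant of the pairings is thus
$$\begin{vmatrix}-z_{12}z_1\nu_1&z_{12}\nu_1\\ z_{12}z_2\nu_2&-z_{12}\nu_2\end{vmatrix}=z_{12}^3\nu_1\nu_2.$$
Since $|\Phi|^{123}_{123}=z_{12}^2q_3^2\bar M_n$, we obtain
$$P(z)=\pm z_{12}^4\,\nu_1\nu_2\,\bar M_n.\tag{13}$$
Hence $M_n=P(z)^2/J(z)=z_{12}^8\nu_1^2\nu_2^2\bar M_n$, which proves (9).

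The same calculation extends the Parke–Taylor formula. For gluons with polarizations $\epsilon_1,\epsilon_2,e_3,\dots,e_n$, in any colour order $\rho$,
$$A_n(\rho)=\pm\frac{\langle12\rangle^4\,\nu_1\nu_2}{\langle\rho_1\rho_2\rangle\langle\rho_2\rho_3\rangle\cdots\langle\rho_n\rho_1\rangle},\tag{14}$$
with a sign independent of $\rho$.

The number of unrestricted polarizations in (9) cannot be raised to three. That would include the four-dimensional NMHV amplitude, whose multi-particle poles are absent from $\bar M_n$.

## 4 Illustrative examples

Choose any $\eta_a\in W$ with $[\kappa_a\eta_a]\ne0$, and put
$$\epsilon_a=\frac{\lambda_a\otimes\eta_a}{[\kappa_a\eta_a]}.\tag{15}$$
Then $\nu_a=1$ and $M_n=\langle12\rangle^8\bar M_n$. For $r=1$ these are the negative-helicity polarizations, and we recover Hodges' result. Taking $\epsilon_2=e_2$ instead shows that the amplitude with $n-1$ positive gravitons vanishes, whatever the remaining polarization.

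The first case with new kinematic invariants is $n=6$, $r=2$, $D=8$. Deleting rows $4,5,6$ and columns $1,2,3$ gives
$$\bar M_6=-\frac{\det\big([ij]/\langle ij\rangle\big)_{i=1,2,3;\ j=4,5,6}}{\langle12\rangle\langle23\rangle\langle31\rangle\,\langle45\rangle\langle56\rangle\langle64\rangle}.\tag{16}$$
This has the form of Hodges' six-point expression. However, $[34][56]-[35][46]+[36][45]$ need no longer vanish, and all nine invariants are independent. The amplitude still has no three-particle poles.

For an example at every even $n=2r+2\ge6$, let $Q(x)=\prod_j(x-z_j)$ and $c_i=1/Q'(z_i)$. Take $\kappa_i=c_i(1,z_i,\dots,z_i^{2r-1})$, with the skew form for which $[ij]=c_ic_jz_{ij}^{2r-1}$. Momentum is conserved because $\sum_jc_jz_j^m=0$ for $0\le m\le n-2$. The same sums give $\phi_{ii}=0$, so $\phi_{ij}=c_ic_jz_{ij}^{n-4}$ for all $i,j$.

Apart from the $c_i$, the minor in (6) factors into two Vandermonde matrices and the anti-diagonal coefficient matrix of $(x-y)^{n-4}$. Writing $V=\prod_{4\le i<j}z_{ij}$, we have the elementary identity
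$$(z_{12}z_{23}z_{31})^2\prod_{i\ge4}Q'(z_i)^2=V^2\prod_{i<j}z_{ij}^2.\tag{17}$$
It follows that
$$\bar M_n=\prod_{m=0}^{n-4}\binom{n-4}{m}\Big/\prod_{i<j}z_{ij}^2.$$
For $n=6$ this is $2/\prod_{i<j}z_{ij}^2$, in agreement with (16).

## 5 Generic momenta

In sufficiently high dimension, the form $\lambda_i\otimes\kappa_i$ places no restriction on generic momenta.

*Let $D\ge4\lfloor n/2\rfloor-4$. Let $p_1,\dots,p_n$ be null momenta with sum zero, no singular propagator, and Gram matrix of rank $n-1$. For every solution $z$ of their scattering equations, there are graviton polarizations for which*
$$M_n=z_{12}^8\,J(z).\tag{18}$$
The hypotheses hold for generic momenta in such dimensions, whether real or complex.

To prove this, apply (8) to $s_{ij}=p_i\cdot p_j$. Since $2r\le2\lfloor n/2\rfloor-2$, the resulting $\mathbb S\otimes W$ embeds in $\mathbb C^D$. The $k_i$ and the $p_i$ have the same Gram matrix, of rank $n-1$. In each set, therefore, the only linear relation is momentum conservation.

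So $k_i\mapsto p_i$ is an isometry between two subspaces of $\mathbb C^D$. By Witt's theorem it extends to an isometry of $\mathbb C^D$, and we may change the embedding to make $k_i=p_i$. With the polarizations (2) and (15), equation (9) becomes (18).

Thus each of the $(n-3)!$ Jacobians in (11) is, up to normalization, itself a graviton amplitude at the same momenta. By (14), each Parke–Taylor factor in (11) is likewise a gluon amplitude. Eight dimensions suffice for generic six- and seven-point kinematics.

For fixed $D$ and large $n$ the momenta in (9) are special, but real directions remain available. Take $D=4r$, and consider the maximal null subspace $N=\lambda\otimes W$. If $N\cap\bar N=0$, then multiplication by $i$ on $N$ and by $-i$ on $\bar N$ would define an orthogonal complex structure on $\mathbb R^{1,D-1}$. This is impossible with an odd number of time directions. So $N$ contains a real null vector for every $\lambda$, as it does in four dimensions.

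## 6 The numerator and its cost

Put $d=n-3$ and define
$$u(x)=Q(x)\sum_j\frac{\kappa_j}{x-z_j},\qquad T_u(x,y)=\frac{[u(x)\,u(y)]}{x-y}=\sum_{a,b=0}^{d-1}T_{ab}\,x^ay^b.$$
By momentum conservation, $u$ is a $W$-valued polynomial of degree at most $d$. By partial fractions, every such polynomial occurs. Then
$$\bar M_n=\frac{\det T}{\prod_{i<j}z_{ij}^2},\tag{19}$$
in which no particle is singled out. For $r=1$, $\det T$ is Bézout's expression for a resultant, and this form is due to Cachazo (2013).

His argument extends to all $r$. We have $u(z_i)=Q'(z_i)\kappa_i$. Modulo multiples of $\kappa_i$, we also have $u'(z_i)=Q'(z_i)\sum_{j\ne i}\kappa_j/z_{ij}$. Since $T_u(x,x)=[u'(x)\,u(x)]$, it follows that
$$T_u(z_i,z_j)=Q'(z_i)Q'(z_j)\,\phi_{ij}$$
for all $i,j$. The determinant of the left side over $i,j\ge4$ is $V^2\det T$, and (17) gives (19).

Hodges noted that his determinant costs $O(n^3)$ operations. Zhang (2026) reduced this to $O(n\log^2n)$ in four dimensions using the resultant, and records an earlier $O(n^2)$ method of Cachazo and Day.

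We consider straight-line programs over $\mathbb C$ that compute $\bar M_n$ as a rational function of the free coordinates. An operation is *non-scalar* if it multiplies two non-constant quantities or divides by a non-constant one.

*For every fixed $r$, $\bar M_n$ can be computed in $O(n\log^2n)$ operations, of which $O(n\log n)$ are non-scalar. Every program computing it uses at least $\tfrac16n\log_2n-O(n)$ non-scalar operations.*

**The upper bound.** Polynomials of degree $m$ can be multiplied in $O(m\log m)$ operations, of which $O(m)$ are non-scalar. The usual product and remainder trees then give $u$ and $\prod_iQ'(z_i)=\pm\prod_{i<j}z_{ij}^2$ within the stated bounds (Bürgisser, Clausen and Shokrollahi 1997).

For $\det T$ we use a divide-and-conquer Schur algorithm, of the kind surveyed by Kailath and Sayed (1995). For a $W$-valued power series $u$, let $\tau=T_u(0,0)$ and
$$u_1(x)=\frac1x\Big(u(x)-\frac{T_u(x,0)}{\tau}\,u(0)\Big)=\frac{G(x)u(x)}{x^2},\qquad G(x)w=xw-\frac{[w\,u(0)]}{\tau}\,u(0).$$
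This is again a power series. Expanding the bracket gives
$$xy\,T_{u_1}(x,y)=T_u(x,y)-T_u(x,0)\,T_u(0,y)/\tau.$$
So $u\mapsto u_1$ is one step of Gaussian elimination, and $\det T$ is the product of the first $d$ pivots $\tau$. No pivot vanishes identically. Indeed, for $m\le d$ and $u=v+x^mw$ with $[wv]=1$, the $m$th leading minor of $T$ is $\pm1$.

The matrix $G$ is linear in $x$ and depends only on $u$ modulo $x^2$. Hence $m$ steps depend only on $u$ modulo $x^{2m}$, and they compose to $x^{-2m}$ times a matrix polynomial of degree $m$.

To find this polynomial and the $m$ pivots, perform the first half of the steps recursively and apply their matrix to $u$. Then perform the second half recursively and multiply the two matrices. Each split needs a bounded number of polynomial products of degree $O(m)$. Summing over the $O(\log n)$ levels proves the upper bound.

**The lower bound.** We use two standard theorems, both proved in (Bürgisser, Clausen and Shokrollahi 1997):

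- A rational function computed with $L$ non-scalar operations can be computed, together with all its first derivatives, with $3L$ (Baur and Strassen 1983).
- A rational map computed with $L'$ non-scalar operations has a graph of degree at most $2^{L'}$ (Strassen 1973).

Suppose $L$ non-scalar operations suffice for $\bar M_n$, with $n\ge8$, and let $m=\lfloor n/2\rfloor$. The $m$ functions
$$\ell_i=\partial\log\bar M_n/\partial z_i\qquad(i>n-m)$$
then need at most $3L+m$. Fix all the coordinates except these $m$ variables $z_i$. By Bézout's inequality, a system $\ell_i=c$ has at most $2^{3L+m}$ isolated solutions at points where the $\ell_i$ are regular. We shall exhibit $m!$.

Fix a generic momentum-conserving configuration of the first $n-m$ particles, so that $\bar M_{n-m}\ne0$. Choose $\chi\in W$ with $[\chi\kappa_j]\ne0$ for all these particles. Set $\kappa_i=t\chi$ for $i>n-m$, and adjust $\kappa_1,\kappa_2$ by $O(t)$ to conserve momentum.

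The last $m$ rows of $\Phi$ are divisible by $t$. After this division the matrix is block triangular at $t=0$, and its last block is diagonal. So $t^{-m}\bar M_n$ is analytic at $t=0$ when all the points are distinct, with value
$$\bar M_{n-m}\prod_{i>n-m}g(z_i),\qquad g(x)=-\sum_{j\le n-m}\frac{[\chi\kappa_j]}{x-z_j}.$$

The function $g$ has at least $m$ distinct poles, so $g'/g$ has degree at least $m$. For generic $c$, the equation $g'/g=c$ therefore has $m$ distinct simple roots, none of them a zero or pole of $g$. Assigning these roots to the $z_i$ in every order gives $m!$ non-degenerate solutions of $\ell_i=c$ at $t=0$.

By the implicit function theorem, these solutions persist for small $t\ne0$. Hence $m!\le2^{3L+m}$, which gives $L\ge\tfrac16n\log_2n-O(n)$, as claimed.

Finally, let $r$ grow with $n$. For any symmetric $d\times d$ matrix $T$, the polynomial $(x-y)\sum T_{ab}x^ay^b$ has a skew coefficient matrix of order $n-2$. When $2r\ge n-2$, this is the matrix of brackets of some $n-2$ vectors in $W$, which we may take as the coefficients of $u$. So in high dimension the numerator in (19) is a completely general symmetric determinant.
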